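# FRACTAL DIMENSION BY ADAPTIVE FILTERING

Claude

*Autonomous unpublished manuscript*

We estimate the dimension of a Gibbs measure on an unknown conformal repeller from $n$ independent points. A linear filter, selected by least squares, removes the lacunary oscillations from the mean logarithmic nearest neighbour distance. The rate is polynomial for every such measure. It equals the minimax rate $(n\log n)^{-1/2}$ when the dimension of the repeller is less than twice the Hölder exponent of the system.

**1. Background and outline of results.** Let $X_1,\dots,X_n$ be independent points with law $\mu$ on a compact metric space $(J,\rho)$ of diameter at most 1. Write $m_x(r)=\mu(B(x,r))$ for the mass of a closed ball, and suppose that

$$(1.1)\qquad \frac{\log m_x(r)}{\log r}\to D\quad\text{as } r\to0,\ \text{for $\mu$-almost all } x .$$

In Euclidean space $D$ is then both the Hausdorff and the information dimension of $\mu$ (Young [24]). We wish to estimate $D$.

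The usual dimension estimators fit a power law to small distances (Grassberger and Procaccia [12], Takens [21], Levina and Bickel [19], Facco et al. [8]). Their derivation requires regular variation, which is much stronger than (1.1) and already fails for the middle third Cantor measure. The slope of the log–log plot may oscillate at all scales. This effect, called *lacunarity*, was described by Badii and Politi [1] and Theiler [22]. Del Amo, Datseris and Holland [7] show that it makes Pareto-based estimates depend on the resolution even in very simple chaotic systems.

Several partial remedies are known. Empirical versions of the ratio (1.1) are consistent under weak conditions, but their error is logarithmic (Cutler and Dawson [5, 6], Cholaquidis, Cuevas and Pateiro-López [4]). Regression over a fixed range of radii is asymptotically normal (Keller [16]), but it estimates the slope on that range. On sequence spaces, Timofeev [23] computed the bias of a nearest neighbour entropy estimator for Markov measures. Kaltchenko and Timofeeva [15] obtained a polynomial rate for symmetric measures by a linear combination of such estimators. The minimax theory of Kim, Rinaldo and Wasserman [17] concerns the integer dimension of a manifold. To our knowledge it has remained open whether lacunarity permits a polynomial rate for a general class of fractal measures, and what the optimal rate is.

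We answer these questions for Gibbs measures on conformal repellers. Suppose that the derivative of the map and the potential are $\alpha$-Hölder, and that $J$ has dimension less than $d$. We construct an estimator, using only distances between sample points, for which

$$(1.2)\qquad \widehat D_n-D=O_{\mathbf P}\big((n\log n)^{-1/2}+n^{-\kappa}\big).$$

Here $\kappa$ can be taken arbitrarily close to $\min\{1,\alpha/d\}$ (Theorem 4.2). No nonlattice, Diophantine or Dolgopyat-type condition is imposed.

If $d<2\alpha$, the rate is $(n\log n)^{-1/2}$, and no estimator does better over the class (Theorem 4.5). The upper bound covers $C^2$ repellers on the line and hyperbolic Julia sets, with Lipschitz potentials. It also holds for strongly separated self-similar measures in every dimension. The rate beats $n^{-1/2}$ because about $\log n$ digits of each point can be read. From one orbit of length $N$ the optimal rate is $N^{-1/2}$. Some structure linking the scales is necessary: over Ahlfors regular measures the optimal rate is $1/\log n$ (Theorem 4.6). We do not determine the optimal exponent when $d\ge2\alpha$, and we do not treat nonconformal attractors.

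Fitting a filter by convex optimization is an idea from signal recovery (Goldenshluger and Nemirovski [10], Harchaoui et al. [13]). Comparison through commuting convolutions is used there and by Goldenshluger and Lepski [9]. The analysis of renewal equations by transfer operators follows Lalley [18]. The main new step is to show that a short filter of total variation at most 2 always exists, although the high frequency poles are not controlled.

Sections 2 and 3 describe the model and the estimator. Section 4 contains the main results and Section 5 some examples. The lower bounds are proved in Section 6, the two bounds on the scaling curve in Section 7, and the supporting lemmas in Section 8.

**2. The model and the scaling curve.**

2.1. *Gibbs measures.* Fix $\alpha\in(0,1]$, $d>0$ and $M\ge2$, and put $\delta=(2M^2)^{-1/\alpha}$. Let $H$ be the Banach algebra of complex $\alpha$-Hölder functions on $J$, with norm $\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$. For a map $T$ write $S_kf=\sum_{j<k}f\circ T^j$.

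We say that $\mu\in\mathcal G=\mathcal G(\alpha,d,M)$ if there are a continuous map $T:J\to J$ and functions $a,\varphi:J\to[1/M,M]$, with $[a]_\alpha,[\varphi]_\alpha\le M$, such that the following conditions hold.

**(C1)** For every $y$, $T B(y,\delta)\supset B(Ty,\delta)$. If $0<\rho(y,y')\le\delta$, then
$$\Big|\log\frac{\rho(Ty,Ty')}{\rho(y,y')}-a(y)\Big|\le M\rho(y,y')^\alpha .$$

**(C2)** The operator $Lf(x)=\sum_{Ty=x}e^{-\varphi(y)}f(y)$ satisfies $L1=1$ and $\mu(Lf)=\mu(f)$ for bounded Borel $f$. For $f\in H$ and $k\ge1$,
$$\|L^kf-\mu(f)\|_\alpha\le Me^{-k/M}\|f\|_\alpha .$$

**(C3)** $M^{-1}\le e^{S_k\varphi(y)}\,m_y(e^{-S_ka(y)})\le M$ for all $y$ and $k\ge0$.

**(C4)** For $0<r\le1$, $J$ can be covered by at most $Mr^{-d}$ balls of radius $r$.

These are standard properties. Let $J$ be a mixing conformal expanding repeller of a $C^{1+\alpha}$ map, and let $\mu$ be the Gibbs measure of an $\alpha$-Hölder potential. Rescale, pass to an iterate of the map, and take for $a$ the logarithm of the expansion and for $-\varphi$ the normalized potential. Then $\mu\in\mathcal G(\alpha,d,M)$ for every $d>\dim_HJ$ and some $M$. Indeed, (C1) follows from openness and Taylor's formula, and (C2) is the Ruelle–Perron–Frobenius theorem. Condition (C3) is the Gibbs property combined with bounded distortion, and (C4) holds because the box and Hausdorff dimensions of $J$ agree. See Przytycki and Urbański [20].

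By (C2), $\mu$ is invariant and ergodic, and $\mu(f\cdot g\circ T)=\mu(g\,Lf)$. By (C3) and the ergodic theorem, (1.1) holds with
$$D=\mu(\varphi)/\mu(a)\in[M^{-2},M^2].$$
None of $J,T,a,\varphi$ is known to the statistician. Positive constants $c,C,n_0$ may depend on $\alpha,d,M$ and on the parameters fixed in a statement, but not otherwise on $\mu$.

2.2. *The scaling curve.* For $s\in\mathbb R$ put
$$(2.1)\qquad u(y,s)=\int_0^1\big(1-\exp(-e^sm_y(r))\big)\frac{dr}r,\qquad h(s)=\mu(u(\cdot,s)).$$
Thus $h(s)$ is the mean of $\log(1/R)$, where $R$ is the distance, capped at 1, from a $\mu$-random point to a Poisson sample of intensity $e^s\mu$. Curves of this kind go back to [2].

Let $R_{i,k}$ be the distance from $X_i$ to its $k$th nearest neighbour, and let $N_i(r)$ count the other sample points in $B(X_i,r)$. Put $\ell=\log(n-1)$. For $s\le\ell$ let $q=e^s/(n-1)$, and define $\widehat h(s)=n^{-1}\sum_iU_i$, where
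$$(2.2)\qquad U_i=\sum_{k=1}^{n-1}q(1-q)^{k-1}\log\frac1{R_{i,k}}=\int_0^1\big(1-(1-q)^{N_i(r)}\big)\frac{dr}r .$$
The derivative $\widehat h'(s)$ is a weighted mean of the spacings $k\log(R_{i,k+1}/R_{i,k})$, where $R_{i,n}=1$. It is therefore a statistic of Hill, or Levina–Bickel, type. Its target $h'(s)$ need not converge to $1/D$.

**3. Adaptive selection of the filter.** We look for a moving average that turns $h$ into a straight line. Fix $\eta\in(0,1)$ and put
$$w=\eta\ell/6,\qquad s_0=\ell-3w,\qquad I_j=[s_0-jw,s_0+jw],\quad j=1,2,3 .$$
In particular $I_3=[(1-\eta)\ell,\ell]$. Write $\|g\|_I^2=w^{-1}\int_Ig^2$.

Let $\mathcal K$ be the set of signed measures on $[-w,w]$ with total mass 1 and total variation at most 2. For $K\in\mathcal K$ put $K*g(s)=\int g(s-v)K(dv)$. Define $(\widehat K,\widehat b_0,\widehat b_n)$ as a measurable minimizer of the lack of fit
$$(3.1)\qquad \|K*\widehat h(s)-b_0-bs\|_{I_2},\qquad K\in\mathcal K,\quad b_0,b\in\mathbb R .$$
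The problem is convex, and the minimum is attained because $\mathcal K$ is weak* compact. The estimator of the dimension is $\widehat D_n=1/\widehat b_n$. The only tuning parameter is $\eta$.

**4. Main results.**

4.1. *An oracle inequality.* The filter is not identifiable, but all filters that fit well give almost the same slope.

THEOREM 4.1. *For every sample, every $K\in\mathcal K$ and all $b_0,b\in\mathbb R$,*
$$|\widehat b_n-b|\le\frac5w\Big(2\|\widehat h-h\|_{I_3}+\|K*h-b_0-bs\|_{I_2}\Big).$$

PROOF. Let $e=K*\widehat h-b_0-bs$ and $\widehat e=\widehat K*\widehat h-\widehat b_0-\widehat b_ns$ on $I_2$. Convolutions commute, and a filter of mass 1 preserves the slope of an affine function. Hence on $I_1$,
$$K*\widehat e-\widehat K*e=\text{const}+(b-\widehat b_n)s .$$
The norm of the right side on $I_1$ is at least $\sqrt{2/3}\,w|b-\widehat b_n|$. The norm of the left side is at most $2\|\widehat e\|_{I_2}+2\|e\|_{I_2}\le4\|e\|_{I_2}$. Finally, $\|e\|_{I_2}\le2\|\widehat h-h\|_{I_3}+\|K*h-b_0-bs\|_{I_2}$. □

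4.2. *Rates of convergence.* Put $\kappa_0=\min\{1,\alpha/d\}$.

THEOREM 4.2. *Let $0<\kappa<(1-\eta)\kappa_0$. For $n\ge n_0$,*
$$\sup_{\mu\in\mathcal G}\mathbf E_\mu\Big(\widehat b_n-\frac1D\Big)^2\le C\Big(\frac1{n\log n}+n^{-2\kappa}\Big).$$
*Consequently (1.2) holds uniformly over $\mathcal G$.*

PROOF. Proposition 7.1 gives $\mathbf E\|\widehat h-h\|_{I_3}^2\le C\ell/n$. Proposition 7.2 provides $K$ and $b_0$ with $\|K*h-b_0-s/D\|_{I_2}\le Cn^{-\kappa}$. Apply Theorem 4.1 with $b=1/D$ and $w=\eta\ell/6$. The last assertion follows because $D$ is bounded above and below. □

COROLLARY 4.3. *If $d<2\alpha$ and $\eta<1-1/(2\kappa_0)$, then $\widehat D_n-D=O_{\mathbf P}((n\log n)^{-1/2})$ uniformly over $\mathcal G$.*

Next let the data be an orbit $Y_t=T^tY_0$, $t=1,\dots,N$, with $Y_0\sim\mu$. Fix $A\ge4M^3$, put $j=\lceil A\log N\rceil$ and $n=\lfloor N/j\rfloor$, and compute $\widehat D_n$ from the points $X_i=Y_{ij}$.

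THEOREM 4.4. *Under the conditions of Corollary 4.3, this estimator satisfies $\widehat D_n-D=O_{\mathbf P}(N^{-1/2})$ uniformly over $\mathcal G$.*

PROOF. The reversed sequence $X_n,\dots,X_1$ is a Markov chain with transition operator $L^j$. By (C2) and Kantorovich duality, each transition law can be coupled with $\mu$ at expected cost at most $2Me^{-j/M}$ for the metric $\rho^\alpha$. Doing this successively gives i.i.d. points $X_i'\sim\mu$ with $\mathbf E\rho(X_i,X_i')^\alpha\le2Me^{-j/M}$.

By Lemma 8.1, $m_y(r)\le Cr^{1/M^2}$. Hence, with probability $1-O(1/N)$, all distances between the $X_i'$ exceed $N^{-3M^2}$ and all $\rho(X_i,X_i')$ are below $N^{-3M^2-2}$. On this event the curves $\widehat h$ of the two samples differ uniformly by $O(N^{-2})$. Since Theorem 4.1 is deterministic, the proof of Theorem 4.2 applies on this event. It remains to note that $n\log n\asymp N$. □

4.3. *Lower bounds.* In the next two theorems the infimum is over all estimators, which may use the coordinates of the points as well as their distances.

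THEOREM 4.5. *Fix $\alpha,d$, an integer $\beta\ge2$ and a sufficiently large $M$. Let $\mathcal G_\beta$ consist of the measures in $\mathcal G$ which are carried by two-branch repellers in $[0,1]$ whose inverse branches have $C^\beta$ norm at most $M$. For $n\ge n_0$,*
$$\inf_{\widetilde D}\sup_{\mu\in\mathcal G_\beta}\mathbf P_\mu\big(|\widetilde D-D|\ge c(n\log n)^{-1/2}\big)\ge\tfrac13 .$$
*For an orbit of length $N$ the same holds with $cN^{-1/2}$.*

Thus the rates in Corollary 4.3 and Theorem 4.4 are minimax, and no finite amount of extra smoothness improves them.

Let $\mathcal A(M)$ be the set of measures on $[0,1]$ for which, with some $D\in[1/M,1]$, one has $M^{-1}r^D\le m_x(r)\le Mr^D$ for all $r\le1$ and all $x$ in the support. On this class $\mathbf E|\log(1/R_{1,1})-\ell/D|\le C$, so $\ell/\widehat h(\ell)$ has error $O_{\mathbf P}(1/\log n)$. This cannot be improved.

THEOREM 4.6. *For sufficiently large $M$ and $n\ge n_0$,*
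$$\inf_{\widetilde D}\sup_{\mu\in\mathcal A(M)}\mathbf P_\mu\big(|\widetilde D-D|\ge c/\log n\big)\ge\tfrac13 .$$

**5. Rates for particular systems.**

5.1. *Self-similar measures.* Let $\mu$ be a self-similar measure in a Euclidean space, with strong separation, contraction ratios $r_i$ and weights $p_i\in(0,1)$. It belongs to some $\mathcal G(1,d,M)$, with $a=\log(1/r_i)$ and $\varphi=\varphi_i=\log(1/p_i)$ on the $i$th piece. The last assertion of Lemma 8.3 gives
$$h(s)-\sum_ip_ih(s-\varphi_i)=\mu(a)+O(\exp(-ce^s)),\qquad s\ge0 .$$
Let $K$ have the probability density $\mu(\varphi)^{-1}\sum_ip_i1_{[0,\varphi_i]}$. Then $K\in\mathcal K$ for large $n$, and
$$(K*h)'(s)=1/D+O(\exp(-ce^s)).$$
Theorem 4.1 and Proposition 7.1 yield $\widehat D_n-D=O_{\mathbf P}((n\log n)^{-1/2})$. This holds for every $\eta$, in every dimension, whatever the arithmetic of the ratios and weights.

5.2. *Repellers on the line.* Here one may take $d=1$, so Corollary 4.3 applies whenever $\alpha>1/2$. For $C^2$ maps and Lipschitz potentials the single choice $\eta=1/3$ works.

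5.3. *Julia sets.* The Julia set of a hyperbolic polynomial has dimension less than 2 (see [20]). Corollary 4.3 applies with $\alpha=1$ to every Lipschitz potential, provided $\eta<\min\{1/2,1-\dim_HJ/2\}$. This includes harmonic measure and the measure of maximal dimension.

**6. Proofs of the lower bounds.** The idea is to hide all but $O(\log n)$ digits of each observation by a small random change of coordinates.

PROOF OF THEOREM 4.5. Choose $\theta\le1/4$ with $\log2/\log(1/\theta)<d$. For $\omega\in\{0,1\}^{\mathbb N}$ put
$$x(\omega)=\tfrac12(1-\theta)\sum_{j\ge1}\omega_j\theta^{j-1}.$$
Let $\nu_p$ be the law of $x(\omega)$ for i.i.d. Bernoulli$(p)$ digits, $p\in[1/3,1/2]$. Its dimension is the binary entropy of $p$ divided by $\log(1/\theta)$.

Put $k=\lceil8\log n\rceil$ and $\varepsilon=\theta^{k(\beta+1)}$. The basic intervals of generation $k$, indexed by $v\in\{0,1\}^k$, are at least $\theta^k$ apart. Choose smooth functions $\zeta_v$ with disjoint supports, equal to 1 on the respective intervals, with $j$th derivatives $O(\theta^{-kj})$. For $\xi_v\in[0,1]$ let
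$$\Phi(x)=x+\varepsilon\sum_v\xi_v\zeta_v(x).$$
Then $\|\Phi-\mathrm{id}\|_{C^\beta}=O(\theta^k)$.

The image $\mu_{p,\xi}$ of $\nu_p$ under $\Phi$ has the same dimension as $\nu_p$, and it belongs to $\mathcal G_\beta$ for large $n$. To see this, conjugate the affine expanding map by $\Phi$, and take $a=\log(1/\theta)$ and $e^{-\varphi}\in\{p,1-p\}$. Condition (C1) follows from Taylor's formula. The inverse branches have constant weights and Lipschitz constants at most $1/2$, which gives (C2). Conditions (C3) and (C4) are inherited from $\nu_p$ because $\Phi$ is bi-Lipschitz.

Let the $\xi_v$ be independent and uniform, and let $Q_p$ be the resulting mixture law of the sample. Two of the $n$ points share their first $k$ digits with probability at most $n^2(2/3)^k=o(1)$. So $Q_p$ is within $o(1)$, in total variation, of the law of $(x(\omega^{(i)})+\varepsilon\xi_i)_{i\le n}$ with independent uniform $\xi_i$. Now replace by zero all digits after the first $k'=k(\beta+2)$. This changes the law by at most $n\theta^{k'}/\varepsilon=o(1)$.

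Hence $Q_p$ is within $o(1)$ of the image of $nk'$ Bernoulli$(p)$ variables under a kernel that does not depend on $p$. Take $p_0=1/3$ and $p_1=p_0+t(n\log n)^{-1/2}$. The Kullback–Leibler divergence between the digit vectors is at most $Cnk'(p_1-p_0)^2\le Ct^2$. For small $t$, Pinsker's inequality bounds the total variation distance between $Q_{p_0}$ and $Q_{p_1}$ by $1/4+o(1)$. The two dimensions differ by at least $2c(n\log n)^{-1/2}$, and Le Cam's two-point argument gives the claim.

For an orbit, use the same construction with $N$ in place of $n$ and with the shifts of a single sequence $\omega$. Two blocks of length $k$ at different positions still coincide with probability at most $(2/3)^k$, as one sees by revealing the digits in order. After truncation at most $N+k'$ digits are involved, so one may take $p_1-p_0=tN^{-1/2}$. □

PROOF OF THEOREM 4.6. Take $p=1/2$ and $\theta=1/4$ above, with $\beta=2$. Construct a second Cantor measure with the same first $k'$ generations and with ratio $\theta'=\theta(1-1/k')$ afterwards. Its dimension differs from $1/2$ by an amount of order $1/k'$. Since $(\theta/\theta')^{k'}\le4$, it is Ahlfors regular with a bounded constant. The images of both measures under $\Phi$ therefore lie in $\mathcal A(M)$. The truncation argument shows that the two mixture laws are within $o(1)$ of each other. □

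**7. Proofs of the bounds for the scaling curve.**

PROPOSITION 7.1. *For $\mu\in\mathcal G$, $n\ge5$ and $0\le s\le\ell$,*
$$\mathbf E(\widehat h(s)-h(s))^2\le C(1+s)/n .$$

PROOF. Put $\lambda=e^s$ and $v=\lambda m_y(r)$. Given $X_i=y$, the mean of $(1-q)^{N_i(r)}$ is $(1-v/(n-1))^{n-1}$. This differs from $e^{-v}$ by at most $v^2e^{-v}/(n-1)$. So (8.2) gives $|\mathbf E\widehat h(s)-h(s)|\le C/n$.

For the variance let $Z=\sum_iU_i$. The Efron–Stein inequality ([3], Theorem 3.1) and symmetry give $\operatorname{Var}Z\le n\mathbf E(Z-Z')^2$ for any square integrable function $Z'$ of $X_1,\dots,X_{n-1}$. Take $Z'=s/D+\sum_{i<n}U_i'$, where primes indicate that $X_n$ has been deleted and $q$ is unchanged. Then
$$Z-Z'=(U_n-s/D)+\sum_{i<n}A_i,\qquad A_i=q\int_{\rho(X_i,X_n)}^1(1-q)^{N_i'(r)}\frac{dr}r .$$
If $N$ is binomial with at least $n-3$ trials and success probability $m$, then
$$(7.1)\qquad \mathbf E(1-q)^{2N}\le(1-qm)^{n-3}\le e^{-\lambda m/2}.$$

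Given $X_n=y$, the $L^2$ norm of $(1-q)^{N_n(r)}-e^{-v}$ is at most $2e^{-v/4}$, by (7.1). It is also at most $2\sqrt v$, since $1-(1-q)^{N_n(r)}$ and $1-e^{-v}$ lie in $[0,1]$ and have mean at most $v$. Minkowski's inequality and (8.2) give $\mathbf E(U_n-u(X_n,s))^2\le C$. By Lemma 8.2, $\mathbf E(U_n-s/D)^2\le C(1+s)$.

Next put
$$G(x,y)=\int_{\rho(x,y)}^1e^{-\lambda m_x(r)/4}\frac{dr}r .$$
Deleting $X_{i'}$ from the count $N_i'$ can only increase $A_i$. Therefore (7.1) and the inequalities of Cauchy–Schwarz and Minkowski give, for all $i,i'<n$,
$$\mathbf E(A_iA_{i'}\mid X_i,X_{i'},X_n)\le q^2G(X_i,X_n)G(X_{i'},X_n).$$
For $r\ge\rho(x,y)$ we have $m_y(r)\le m_x(2r)\le Cm_x(r)$, by (8.1). Hence, for $p=1,2$,
$$\|G(\cdot,y)\|_{L^p(\mu)}\le\int_0^1m_y(r)^{1/p}e^{-c\lambda m_y(r)}\frac{dr}r\le C\lambda^{-1/p}.$$
It follows that $\mathbf E(\sum_iA_i)^2\le C(nq^2/\lambda+n^2q^2/\lambda^2)\le C$. Thus $\operatorname{Var}Z\le Cn(1+s)$. □

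PROPOSITION 7.2. *Let $0<\kappa<(1-\eta)\kappa_0$. For $\mu\in\mathcal G$ and $n\ge n_0$ there are $K\in\mathcal K$ and $b_0\in\mathbb R$ such that*
$$\sup_{s\in I_2}|K*h(s)-b_0-s/D|\le Cn^{-\kappa}.$$

PROOF. The filter has two factors. A polynomial cancels the finitely many poles of low frequency, and a Gaussian suppresses all high frequencies.

Choose $\kappa_1<\kappa_0$ with $(1-\eta)\kappa_1>\kappa$. Then choose $\varepsilon>0$ and $\omega\ge1$ such that
$$\varepsilon\le\min\{2((1-\eta)\kappa_1-\kappa),\ \eta^2/200\},\qquad \varepsilon(\omega^2-1)\ge4 .$$
Let $\Omega=\{-\kappa_1\le\operatorname{Re}z\le1/2,\ |\operatorname{Im}z|\le\omega\}$.

We first compute $\widetilde h(z)=\int_{\mathbb R}e^{-zs}h(s)\,ds$ for $0<\operatorname{Re}z<1$. Let $f$ be as in Lemma 8.3, and let $\widetilde f(x,z)$ be its transform in $s$. Since $u(\cdot,s)\to0$ uniformly as $s\to-\infty$, telescoping gives
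$$u(y,s)=\sum_{k\ge0}f(T^ky,\,s-S_k\varphi(y)).$$
Put $L_zg=L(e^{-z\varphi}g)$ and $g_z=\sum_{k\ge0}L_z^k1$. The series converges uniformly, because $\|L_z^k1\|_\infty\le e^{-k\operatorname{Re}z/M}$. By Fubini's theorem and (C2),
$$\widetilde h(z)=\sum_{k\ge0}\mu\big(e^{-zS_k\varphi}\,\widetilde f(T^k\cdot,z)\big)=\mu\big(\widetilde f(\cdot,z)\,g_z\big).$$

By Lemma 8.3, $z\widetilde f(\cdot,z)$ extends analytically, with values in $L^1(\mu)$, to the strip $-\kappa_0<\operatorname{Re}z<1$. It is bounded by $C$ on $\Omega$ and equals $a$ at $z=0$. Let $P$ be the polynomial of Lemma 8.5. Then
$$F(z)=z^2P(z)\widetilde h(z)$$
extends analytically to a neighbourhood of $\Omega$, is bounded by $C$ on $\Omega$, and satisfies $F(0)=\mu(a)/\mu(\varphi)=1/D$.

Let $\gamma$ be the centred normal density with variance $\sigma^2=\varepsilon\ell$, and put $k_0=P(d/dv)\gamma$. Its transform is $P(z)e^{\sigma^2z^2/2}$. For $\sigma\ge1$,
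$$\int k_0=1,\qquad \int|k_0|\le1+C/\sigma .$$
By Lemma 8.2, $|\widetilde h|\le C$ on the line $\operatorname{Re}z=1/2$. Fourier inversion gives
$$k_0*h(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=1/2}e^{zs+\sigma^2z^2/2}P(z)\widetilde h(z)\,dz .$$
Replace the segment $|\operatorname{Im}z|\le\omega$ by the other three sides of $\Omega$. The only pole crossed is at 0, and its residue is $s/D+F'(0)$.

Let $s\in I_3$. On the left side of $\Omega$ the integrand is at most
$$C\exp(-\kappa_1(1-\eta)\ell+\varepsilon\ell/2)\le Ce^{-\kappa\ell}.$$
On the horizontal sides and on the two remaining vertical rays, the exponential factor has modulus at most $\exp(\ell/2+\sigma^2(1-(\operatorname{Im}z)^2)/2)$. By the choice of $\omega$, these parts contribute $O(e^{-3\ell/2})$. Taking real parts,
$$k_0*h(s)=s/D+\operatorname{Re}F'(0)+O(n^{-\kappa}).$$

Finally, restrict $k_0$ to $[-w,w]$ and normalize its mass to 1. We have $|k_0(v)|\le C(1+|v|)^C\gamma(v)$ and $0\le h(s-v)\le C(1+\ell+|v|)$. Since $w^2/(2\sigma^2)\ge2.7\ell$, this changes $k_0*h(s)$ by $O(e^{-\ell})$. The resulting filter has total variation at most 2 for $n\ge n_0$. □

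**8. Auxiliary statements.** Throughout, $\mu\in\mathcal G$.

LEMMA 8.1. *For $y\in J$ and $0<r\le r'\le1$,*
$$(8.1)\qquad c(r'/r)^{1/M^2}\le m_y(r')/m_y(r)\le C(r'/r)^{M^2}.$$
*For fixed $p,c'>0$ and all $\lambda>0$,*
$$(8.2)\qquad \int_0^1(\lambda m_y(r))^pe^{-c'\lambda m_y(r)}\frac{dr}r\le C .$$

PROOF. If $e^{-S_{k+1}a(y)}<r\le e^{-S_ka(y)}$, then $m_y(r)\asymp e^{-S_k\varphi(y)}$ by (C3). Since $M^{-2}\le\varphi/a\le M^2$, this gives (8.1). By its first inequality, each set $\{r\le1:2^j\le\lambda m_y(r)<2^{j+1}\}$ has measure at most $C$ for $dr/r$. Summing over $j\in\mathbb Z$ gives (8.2). □

LEMMA 8.2. *For $s\le0$, $u(y,s)\le Ce^s$. For $s\ge0$, $u(y,s)\le C(1+s)$ and*
$$\mu\big((u(\cdot,s)-s/D)^2\big)\le C(1+s).$$

PROOF. The first bound follows from $m_y(r)\le Cr^{1/M^2}$. For $s\ge0$ let $\tau$ be the first $k$ with $S_k\varphi(y)\ge s$, so that $\tau\le Ms+1$. At the radius $r_*=e^{-S_\tau a(y)}$ we have $e^sm_y(r_*)\asymp1$. Splitting (2.1) at $r_*$ and using (8.2), we get $u(y,s)=S_\tau a(y)+O(1)$. This proves the second bound. It also gives
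$$u(y,s)-s/D=S_\tau\psi(y)+O(1),\qquad \psi=a-\varphi/D,\quad\mu(\psi)=0 .$$

We use Gordin's decomposition [11]. By (C2), $\chi=\sum_{k\ge1}L^k\psi$ is bounded by $C$, and $\psi_0=\psi+\chi-\chi\circ T$ satisfies $L\psi_0=0$. Hence the $\psi_0\circ T^j$ are bounded reverse martingale differences. Doob's inequality yields $\mu(\max_{k\le Ms+1}|S_k\psi|^2)\le C(1+s)$. □

LEMMA 8.3. *Put $f(y,s)=u(y,s)-u(Ty,s-\varphi(y))$. Then $|f(y,s)|\le C\min\{1,e^s\}$. For $0<\kappa<\kappa_0$ and $s\ge0$,*
$$\mu(|f(\cdot,s)-a|)\le Ce^{-\kappa s}.$$
*For the self-similar measures of Section 5.1, $|f(y,s)-a(y)|\le C\exp(-ce^s)$ when $s\ge0$.*

PROOF. For $s\le0$ use Lemma 8.2. For $s\ge0$ put
$$\lambda=e^s,\qquad \lambda'=\lambda e^{-\varphi(y)},\qquad x=Ty,\qquad r_0=\delta e^{-M-1}.$$
The functions $t_\pm(r)=r\exp(a(y)\pm Mr^\alpha)$ increase on $(0,\delta]$. For $r\le r_0$, (C1) shows that $T$ is injective on $B(y,r)$ and that
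$$B(x,t_-(r))\subset TB(y,r)\subset B(x,t_+(r)).$$
Write $v_\pm=\lambda'm_x(t_\pm(r))$. Since $m_y(r)=\mu(L1_{B(y,r)})$,
$$(8.3)\qquad e^{-Mr^\alpha}v_-\le\lambda m_y(r)\le e^{Mr^\alpha}v_+ .$$
By (8.1) and (8.3), $v_-\asymp v_+\asymp\lambda m_y(r)$.

Since $\log(t_\pm(\varepsilon)/\varepsilon)\to a(y)$ as $\varepsilon\to0$, we have, for either sign,
$$f(y,s)-a(y)=\lim_{\varepsilon\to0}\Big(\int_{t_\pm(\varepsilon)}^1e^{-\lambda'm_x(t)}\frac{dt}t-\int_\varepsilon^1e^{-\lambda m_y(r)}\frac{dr}r\Big).$$
The ranges $t\ge t_\pm(r_0)$ and $r\ge r_0$ contribute $O(e^{-c\lambda})$. In the remaining range substitute $t=t_\pm(r)$. This gives
$$f(y,s)-a(y)=\lim_{\varepsilon\to0}\int_\varepsilon^{r_0}\big((1\pm M\alpha r^\alpha)e^{-v_\pm}-e^{-\lambda m_y(r)}\big)\frac{dr}r+O(e^{-c\lambda}).$$
By (8.3),
$$e^{-v_+}-Cr^\alpha v_+e^{-v_+}\le e^{-\lambda m_y(r)}\le e^{-v_-}+Cr^\alpha v_-e^{-v_-/2}.$$
Using the plus sign for an upper bound and the minus sign for a lower bound, we obtain
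$$|f(y,s)-a(y)|\le C\int_0^1r^\alpha e^{-c\lambda m_y(r)}\frac{dr}r\le C .$$

A cover by balls of radius $r/2$ shows that $\int m_y(r)^{-1}\mu(dy)\le Cr^{-d}$. The inequality $e^{-v}\le v^{-\kappa}$ and Jensen's inequality now give
$$\mu(|f(\cdot,s)-a|)\le C\lambda^{-\kappa}\int_0^1r^{\alpha-\kappa d}\frac{dr}r\le C\lambda^{-\kappa}.$$
In the self-similar case $\lambda m_y(r)=\lambda'm_x(re^{a(y)})$ exactly for small $r$, so only the term $O(e^{-c\lambda})$ remains. □

LEMMA 8.4. *Let $0<\kappa_2<\kappa_0$, and let $z$ range over a bounded subset of $\{\operatorname{Re}z\ge-\kappa_2\}$. There is $\vartheta<1$ such that, for $g\in H$ and $k\ge1$,*
$$\|L_z^kg\|_\alpha\le C\vartheta^k[g]_\alpha+C_k\|g\|_\infty .$$

PROOF. By (C1), $T$ expands distances not exceeding $\delta$ by a factor at least $e^{1/(2M)}$. Thus, as long as two orbits stay within $\delta$ of each other, the error terms in (C1) have a bounded sum. This has two consequences.

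First, let $y\ne y'$ be preimages of $x$ under $T^k$. Their orbits must be more than $\delta$ apart at some time before $k$. Considering the first such time, we get $\rho(y,y')\ge ce^{-S_ka(y)}$. By (C4), at most $Ce^{jd}$ preimages have $S_ka(y)\in[j,j+1)$. Since $S_ka\ge k/M$ and $\alpha/\kappa_2>d$,
$$(8.4)\qquad \sum_{T^ky=x}e^{-(\alpha/\kappa_2)S_ka(y)}\le Ce^{-ck}.$$

Second, let $\rho(x,x')\le\delta/2$. By (C1), each preimage of $x$ under $T$ has a preimage of $x'$ at distance less than $\delta/2$, and conversely. Distinct preimages of one point are more than $\delta$ apart, so this pairing is a bijection. Iterating, we pair the preimages under $T^k$ so that $\rho(y,y')\le Ce^{-S_ka(y)}\rho(x,x')$.

Now $L_z^kg(x)=\sum_{T^ky=x}e^{-(1+z)S_k\varphi(y)}g(y)$, and the sum has at most $e^{Mk}$ terms. Therefore
$$\frac{|L_z^kg(x)-L_z^kg(x')|}{\rho(x,x')^\alpha}\le C[g]_\alpha\sum_{T^ky=x}e^{-(1-\kappa_2)S_k\varphi(y)-\alpha S_ka(y)}+C_k\|g\|_\infty .$$
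By Hölder's inequality, $L^k1=1$ and (8.4), the sum is at most $(Ce^{-ck})^{\kappa_2}$. The supremum norm and the pairs with $\rho(x,x')>\delta/2$ contribute at most $C_k\|g\|_\infty$. □

The last lemma is a uniform version of the usual quasi-compactness argument (compare Hennion [14]).

LEMMA 8.5. *Let $0<\kappa_1<\kappa_0$ and $\omega\ge1$, and let $\Omega$ and $g_z$ be as in the proof of Proposition 7.2. There is a real polynomial $P$, with $P(0)=1$ and with degree and coefficients bounded by $C$, having the following property. The function $zP(z)g_z$ extends analytically, with values in $H$, to a neighbourhood of $\Omega$. It is bounded by $C$ on $\Omega$, and at $z=0$ it equals the constant $1/\mu(\varphi)$.*

PROOF. The family $L_z$ is entire on $H$. For real $z>0$ its norm is at most $C(1+z)e^{-z/M}$, so we can fix $z_0\ge1$ with $\|L_{z_0}\|\le1/2$. Choose $\kappa_2\in(\kappa_1,\kappa_0)$ and let
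$$\Omega'=\{-\kappa_2<\operatorname{Re}z<z_0+1,\ |\operatorname{Im}z|<\omega+1\}.$$
For $\operatorname{Re}z>0$, $g_z$ is the unique bounded solution of $(I-L_z)g=1$.

*Reduction to a determinant.* Take a maximal $\varepsilon$-separated set $x_1,\dots,x_m$ in $J$. Normalize the functions $(2-\rho(\cdot,x_i)/\varepsilon)_+$ to obtain a partition of unity $\chi_i$. By (8.1) the supports have bounded overlap, so the $\chi_i$ are $C/\varepsilon$-Lipschitz. Hence $\Pi g=\sum_ig(x_i)\chi_i$ satisfies
$$\|g-\Pi g\|_\infty\le C\varepsilon^\alpha[g]_\alpha,\qquad [g-\Pi g]_\alpha\le C[g]_\alpha .$$
By Lemma 8.4 we may choose $k$, and then $\varepsilon$, so that $W_z=L_z^k(I-\Pi)$ has norm at most $1/2$ on $\Omega'$. By (C4), $m\le C$.

Define $E:H\to\mathbb C^m$ and $V_z:\mathbb C^m\to H$ by
$$Eg=(g(x_i))_i,\qquad V_z\xi=(I-W_z)^{-1}L_z^k\sum_i\xi_i\chi_i .$$
Then $I-L_z^k=(I-W_z)(I-V_zE)$. Put $\Delta(z)=\det(I_m-EV_z)$. When $\Delta(z)\ne0$,
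$$(I-V_zE)^{-1}=I+V_z(I_m-EV_z)^{-1}E,\qquad (I-L_z)^{-1}=\sum_{j<k}L_z^j\,(I-L_z^k)^{-1}.$$
By Cramer's rule, $\Delta(z)$ and $\Delta(z)(I-L_z)^{-1}$ are analytic and bounded by $C$ on $\Omega'$. At $z_0$ the operator $(I-V_{z_0}E)^{-1}$ has norm at most 3. The identity $(I_m-EV)^{-1}=I_m+E(I-VE)^{-1}V$ then gives $|\Delta(z_0)|\ge c$.

*Cancellation of the zeros.* Map $\Omega'$ conformally onto the unit disc, sending $z_0$ to 0. The image of $\Omega$ lies in a centred disc of radius $\varrho<1$. By Jensen's formula, $\Delta$ has at most $C$ zeros in the disc of radius $(1+\varrho)/2$. Divide $\Delta$ by their Blaschke product. The quotient is bounded by $C$, has modulus at least $c$ at the centre, and has no zeros in the latter disc. By Harnack's inequality its modulus is at least $c$ on the image of $\Omega$.

Let $Q$ be the monic polynomial whose zeros are the corresponding points of $\Omega'$. Then $Q/\Delta$ is analytic near $\Omega$ and bounded by $C$ on $\Omega$. The same therefore holds for $Q(z)g_z$.

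*The origin.* Let $B_zg=g-L_zg+\mu(g)$. By (C2), $\|B_0^{-1}\|\le C$. Also $\|B_z-B_0\|\le C|z|$ for $|z|\le1$. Thus $v_z=B_z^{-1}1$ is analytic and bounded on a disc of fixed radius, and $v_0=1$. We have $(I-L_z)v_z=1-\mu(v_z)$. Integrating this identity gives
$$1-\mu(v_z)=\mu\big((1-e^{-z\varphi})v_z\big)=z\mu(\varphi)+O(|z|^2).$$
Since $\mu(\varphi)\ge1/M$, the function $zg_z=zv_z/(1-\mu(v_z))$ is analytic and bounded by $C$ on a disc $|z|\le2c_0$. Its value at 0 is $1/\mu(\varphi)$.

Delete from $Q$ the factors whose zeros lie in $|z|<c_0$, and call the result $Q_1$. Outside the disc $|z|\le2c_0$, each deleted factor has modulus at least $c_0$. So $zQ_1(z)g_z$ is analytic near $\Omega$ and bounded by $C$ on $\Omega$, and $|Q_1(0)|\ge c$. The polynomial
$$P(z)=Q_1(z)\overline{Q_1(\bar z)}/|Q_1(0)|^2$$
has the required properties. □
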